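\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\J}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Mott lobes from the AC Josephson effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Bose-Hubbard lattice in face-to-face tunnel contact with a free Bose gas is treated at zero temperature without a mean-field approximation. We prove that the dependence of the AC Josephson amplitude on the tunnelling strength $g$ identifies the incompressible regions exactly, in every dimension $d$ and for every hopping and repulsion. Inside a Mott lobe the amplitude is of order $g^2$. At every other point, the lobe boundaries included, it is at least of order $g^{(2d+2)/(d+2)}$. Its part linear in $g$ is given by the product of the exact order parameters. The main step is a sharpness theorem for the Bose-Hubbard model: the susceptibility to a symmetry-breaking field is finite if and only if the chemical potential lies inside a density plateau.
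\end{abstract}

\maketitle

\emph{Introduction.} Repulsive lattice bosons are incompressible in lobe-shaped regions of the plane of hopping and chemical potential \cite{Fisher}, and the transition out of these Mott lobes has been seen with cold atoms \cite{Greiner}. Huo, Li, Song and Sun \cite{Huo} suggested mapping the lobes through the alternating-current (AC) Josephson effect between the lattice and a reference condensate. From Gross-Pitaevskii equations they found an amplitude proportional to $g\psi_a\psi_b$, where $g$ is the tunnelling strength and $\psi_{a,b}$ are the order parameters. They identified the lobes with the region $\psi_a=0$. Josephson currents have since been used to extract the order parameter of a strongly interacting Fermi gas \cite{ZZ,Kwon}.

The proposal leaves two gaps. Gross-Pitaevskii equations do not describe a Mott insulator, and even the exact $\psi_a$ need not locate the lobes. A charge gap excludes long-range order \cite{TW}, but in one dimension $\psi_a$ is expected to vanish on both sides of the transition. Series calculations instead place the boundary where a susceptibility diverges \cite{dSP}, which presupposes that this happens exactly where the density plateau ends. The boundary has been controlled rigorously for hard-core bosons at small hopping \cite{FFU} and for the Gutzwiller functional \cite{FLPP}, which gives the energy at infinite coordination number \cite{FPP}. We know of no proof of the susceptibility criterion for the model itself in finite dimension.

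In this letter we prove that criterion and use it to close both gaps. The exact Josephson amplitude is of order $g^2$ inside the lobes [Eq.~(\ref{inside})] and at least of order $g^{(2d+2)/(d+2)}$ everywhere else [Eq.~(\ref{outside})], whether or not the lattice condenses. The product formula holds with the exact order parameters [Eq.~(\ref{product})]. A measurement at one nonzero $g$ can certify that a point lies in a lobe [Eq.~(\ref{certificate})]. We start from Miyao's bosonic version \cite{Miyao} of Ginibre's two-copy method \cite{Ginibre}. The new ingredient is a bound on density and current correlations, Eq.~(\ref{key}). We combine it with Ward identities and differential inequalities, as has been done for classical ferromagnets \cite{AS,ABF}.

\emph{Hamiltonian and the exact current.} Lattices A and B are copies of the periodic $d$-dimensional cubic lattice with $V=L^d$ sites, $L\ge3$. The Hamiltonian is $H=H_A+H_B+H_C$, with
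\begin{align}
H_A&=-\kappa\sum_{\av{x,y}}(a_x^\dag a_y+{\rm h.c.})+\frac U2\sum_x a_x^{\dag2}a_x^2,\notag\\
H_B&=-\kappa\sum_{\av{x,y}}(b_x^\dag b_y+{\rm h.c.})+(\mu+2d\kappa)N_B,\label{H}\\
H_C&=-g(X+X^\dag),\qquad X=\sum_x a_x^\dag b_x.\notag
\end{align}
Here $\kappa,U,g>0$, $\mu$ is real, and $N_{A,B}$ are the particle numbers. This is the model of Ref.~\cite{Huo} with two changes. The contact covers all of A, so that it probes the bulk and not a surface. The shift $2d\kappa$ puts the bottom of the band of B at $\mu$, which makes $\mu$ the chemical potential imposed on A. Thus $H_B=\sum_k(\mu+\varepsilon_k)b_k^\dag b_k$ with $\varepsilon_k=2\kappa\sum_j(1-\cos k_j)$.

The phases of the isolated lattice A are defined through
\begin{equation}
K=K_0-\sum_x\lambda_x(a_x+a_x^\dag),\qquad K_0=H_A-\mu N_A.
\end{equation}
For a uniform field $\lambda$, let $-Vp_V(\mu,\lambda)$ be the ground-state energy of $K$. The function $p_V$ is jointly convex and even in $\lambda$, and has a limit $p$ as $V\to\infty$ by the usual subadditivity argument \cite{Ruelle}. The density $\rho$ is the right derivative of $p(\mu,0)$, and the order parameter is $\psi_a=\frac12\partial_\lambda p(\mu,0^+)$. Put
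\begin{equation}
W(r,\lambda)=p(\mu+r,\lambda)+p(\mu-r,\lambda)-2p(\mu,\lambda),
\end{equation}
and let $\gamma$ be the largest $r\ge0$ with $W(r,0)=0$. We define the Mott lobes by incompressibility, $\gamma>0$, counting the vacuum as a lobe. Inside a lobe, $\gamma$ is the distance from $\mu$ to the nearer end of the density plateau.

The junction holds $M=\lfloor\bar nV\rfloor$ bosons, where $\bar n>\rho$. We set $\psi_b=\sqrt{\bar n-\rho}$. By the Perron-Frobenius theorem the $M$-boson ground state $\Psi_M$ is unique, positive and translation invariant. Write its energy as $\mu M+E_M$ and put $f_V(g)=-E_M/V$, a convex even function of $g$. Define
\begin{equation}
\J_V(g)=2g\av{a_x^\dag b_x}=gf_V'(g).\label{amp}
\end{equation}

We first show that $\J_V$ is the Josephson amplitude per site. At $t=0$ a bias $\Delta N_B$ is added to $H$. The current is $J=d\av{N_B}_t/dt=2g\,{\rm Im}\av X_t$, and
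\begin{equation}
\frac{d}{dt}\av X_t=-i\Delta\av X_t+i\av{[H,X]}_t.\label{eom}
\end{equation}
The last term vanishes at $t=0$. Hence, for every bias,
\begin{equation}
J'(0)=-\Delta V\J_V.\label{slope}
\end{equation}
The total intralayer hopping commutes with $X$, so
\[
[H,X]=U\sum_xa_x^{\dag2}a_xb_x-(\mu+2d\kappa)X-g(N_B-N_A).
\]
With $\sigma_x=a_x^\dag a_x+b_x^\dag b_x$, the Schwarz inequality gives $|\av{a_x^{\dag2}a_xb_x}|\le\av{\sigma_x^2}/2$. Only the intralayer hopping changes $\sigma_x$, and $[c_x^\dag c_y,\sigma_x^2]=-c_x^\dag(2\sigma_x+1)c_y$ for $c=a,b$. The Schwarz inequality and translation invariance then give
\begin{align*}
\frac d{dt}\av{\sigma_x^2}_t&\le\kappa\sum_{y\sim x}\av{\sigma_x(2\sigma_x-1)+(2\sigma_x+1)\sigma_y}_t\\
&\le8d\kappa\av{\sigma_x^2}_t .
\end{align*}
Initially $\av{\sigma_x^2}\le4\bar n^2+2\bar n$, by Eq.~(\ref{gauss}) below. Integrating Eq.~(\ref{eom}), we obtain
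\begin{multline}
|J(t)/V+\J_V\sin\Delta t|\\
\le g\bar nt\big[U(4\bar n+2)e^{8d\kappa t}+|\mu+2d\kappa|+2g\big].\label{ac}
\end{multline}
The right side depends on neither $V$ nor $\Delta$. Over any fixed number of periods the current is therefore sinusoidal, with an error $O(g/\Delta)$ per site.

\emph{Two copies and number conservation.} On a finite lattice the repulsion dominates the other terms of $K$. Thus $K$ has compact resolvent, is analytic in its parameters, and has eigenvectors in the domain of every power of $N_A$. Its off-diagonal elements in the occupation basis are nonpositive. It follows that $e^{-\tau K}$ has nonnegative entries, as one sees by truncating the particle number and removing the truncation. For $\lambda_x>0$ the ground state $\Omega$, of energy $E$, is unique and positive. For $\tau\ge0$ write
\[
\av{Y;Z}_\tau=\av{\Omega|Ye^{-\tau(K-E)}Z|\Omega}-\av Y\av Z .
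\]
We use $Q_x=a_x+a_x^\dag$, $P_x=i(a_x^\dag-a_x)$ and $m_x=\av{a_x}>0$, and set
\[
F_{xy}(\tau)=\av{Q_x;Q_y}_\tau,\qquad G_{xy}(\tau)=\av{P_x;P_y}_\tau .
\]
Since $\Omega$ is real, $\av{P_x}=0$ and both matrices are real and symmetric.

We recall the positivity argument of Ref.~\cite{Miyao}. Take a second copy $a_x'$ and introduce bosons $u_x,v_x$ by $a=(u+iv)/\sqrt2$, $a'=(u-iv)/\sqrt2$. Then $a+a'=\sqrt2u$ and
\begin{align}
a_x^\dag a_y+a_x'^\dag a_y'&=u_x^\dag u_y+v_x^\dag v_y,\notag\\
a^{\dag2}a^2+a'^{\dag2}a'^2&=\tfrac12(u^{\dag2}u^2+v^{\dag2}v^2)+2u^\dag u\,v^\dag v\notag\\
&\quad-\tfrac12(u^{\dag2}v^2+v^{\dag2}u^2).\label{uv}
\end{align}
So $K_2=K+K'-2E$ has nonpositive off-diagonal elements in the occupation basis of $u$ and $v$. The vector $\Phi=\Omega\otimes\Omega$ is a positive multiple of $\lim_{\tau\to\infty}e^{-\tau K_2}|0\rangle$ and is thus nonnegative in this basis. Consequently
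\begin{equation}
(Y,Z)_\tau\equiv\av{\Phi|Ye^{-\tau K_2}Z|\Phi}\ge0\label{pos}
\end{equation}
for all monomials $Y,Z$ in $u,u^\dag,v,v^\dag$. Choosing $Y,Z$ among $v,v^\dag$ shows that $\av{a_x;a_y^\dag}_\tau$ and $\av{a_x^\dag;a_y}_\tau$ are nonnegative, while $\av{a_x;a_y}_\tau$ and $\av{a_x^\dag;a_y^\dag}_\tau$ are nonpositive. The last two are at least $-m_xm_y$, by positivity in a single copy. Therefore
\begin{equation}
|F_{xy}|\le G_{xy},\qquad G_{xy}-F_{xy}\le4m_xm_y.\label{FG}
\end{equation}

Let $n_x=a_x^\dag a_x$ and $j_{xy}=i(a_x^\dag a_y-a_y^\dag a_x)$. The continuity equation $[K,n_x]=-i(\lambda_xP_x+\kappa\sum_{y\sim x}j_{xy})$ yields
\begin{equation}
\partial_\tau\av{P_z;n_x}_\tau=i\lambda_xG_{zx}+i\kappa\sum_{y\sim x}\av{P_z;j_{xy}}_\tau,\label{ward}
\end{equation}
with $\av{P_z;n_x}_0=-im_z\delta_{zx}$. Put $\chi_{zx}=\int_0^\infty G_{zx}d\tau$. Summing Eq.~(\ref{ward}) over $x$ and integrating gives
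\begin{equation}
\sum_x\chi_{zx}\lambda_x=m_z.\label{sumrule}
\end{equation}
Perturbation theory gives $\partial m_x/\partial\lambda_y=\int_0^\infty F_{xy}d\tau$. For real $\xi_x$, Eqs.~(\ref{FG}) and (\ref{sumrule}) imply
\begin{equation}
\sum_{x,y}\xi_x\xi_y\frac{\partial m_x}{\partial\lambda_y}\le\sum_{x,y}\chi_{xy}\xi_x^2\frac{\lambda_y}{\lambda_x}=\sum_x\xi_x^2\frac{m_x}{\lambda_x}.\label{hess}
\end{equation}
As $\partial E/\partial(\lambda_x^2)=-m_x/\lambda_x$, this says that $E$ is jointly convex in the variables $\lambda_x^2$. For a single site this convexity, and its proof by comparing longitudinal and transverse responses, are in Ref.~\cite{FLPP}.

From now on the field is uniform, $m_x=m$, and
\begin{equation}
\Gamma_V(\mu,\lambda)=\lambda/m .
\end{equation}
Equation (\ref{hess}) gives $\partial_\lambda m\le1/\Gamma_V$, so $\Gamma_V$ is nondecreasing in $\lambda$. Replacing complex fields $\zeta_x$ and the components of a state by their moduli cannot raise the energy. The tangent plane of $E$ at any $\lambda>0$ thus gives
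\begin{multline}
K_0-\sum_x(\zeta_xa_x^\dag+\bar\zeta_xa_x)\\
\ge-Vp_V(\mu,\lambda)-\frac1{\Gamma_V}\sum_x(|\zeta_x|^2-\lambda^2).\label{tangent}
\end{multline}

We now derive the central estimate. Let $w=v_0+v_0^\dag=(P_0-P_0')/\sqrt2$, so that $(w,Z-Z')_\tau=\sqrt2\av{P_0;Z}_\tau$ for any single-copy operator $Z$. The density and current differences are
\begin{align*}
n_x-n_x'&=i(u_x^\dag v_x-v_x^\dag u_x),\\
j_{xy}-j_{xy}'&=-u_x^\dag v_y+v_x^\dag u_y+u_y^\dag v_x-v_y^\dag u_x .
\end{align*}
By Eq.~(\ref{pos}), the modulus of their correlation with $w$ can only grow if every coefficient is replaced by $+1$. This replacement produces $D_{xx}/2$ and $D_{xy}$, where
\begin{align*}
D_{xy}&=u_x^\dag v_y+v_x^\dag u_y+u_y^\dag v_x+v_y^\dag u_x\\
&=\tfrac12(P_xQ_y'-Q_xP_y'+P_yQ_x'-Q_yP_x').
\end{align*}
Each term has one factor from each copy, so the correlation factorizes. Using $\av P=0$ and $\av Q=2m$, we find $(w,D_{xy})_\tau=\sqrt2\,m(G_{0x}+G_{0y})$. Hence
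\begin{equation}
\begin{split}
|\av{P_0;n_x}_\tau|&\le mG_{0x}(\tau),\\
|\av{P_0;j_{xy}}_\tau|&\le m[G_{0x}(\tau)+G_{0y}(\tau)].
\end{split}\label{key}
\end{equation}

Two copies also supply two facts about the junction, through an overlap argument of the Lieb-Mattis type \cite{LM}. Apply Eq.~(\ref{uv}) at every site of both lattices of $H+H'$. Consider the states of $2M$ bosons that are symmetric under exchange of the copies, that is, those with an even number of $v$ bosons. Hopping and pair conversion connect all basis vectors of this sector, so its ground state is unique and strictly positive. It overlaps the nonnegative vector $(u_x^{\dag2}+v_x^{\dag2})^M|0\rangle=(2a_x^\dag a_x'^\dag)^M|0\rangle$. The squared number difference of the copies is conserved and preserves the sector. The ground state therefore has $M$ bosons in each copy, and must be $\Psi_M\otimes\Psi_M$. The symmetrization of $\Psi_{M+1}\otimes\Psi_{M-1}$ lies in the same sector, whence
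\begin{equation}
E_{M+1}+E_{M-1}\ge2E_M.\label{convex}
\end{equation}
Moreover $u^{\dag2}v^2$ has nonnegative expectation in $\Psi_M\otimes\Psi_M$ at each site. In the original variables this reads
\begin{equation}
\av{c_x^{\dag2}c_x^2}\le2\av{c_x^\dag c_x}^2,\qquad c=a,b.\label{gauss}
\end{equation}

\emph{Sharpness of the Mott lobes.} Let $\hat G=\sum_xG_{0x}$ and $T(\tau)=\int_\tau^\infty\hat G$. Equation (\ref{sumrule}) gives $T(0)=1/\Gamma_V$, and Eq.~(\ref{ward}) gives $\av{P_0;N_A}_\tau=-i\lambda T(\tau)$. The first line of Eq.~(\ref{key}) then says $\lambda T\le-mT'$, so
\begin{equation}
T(\tau)\le e^{-\Gamma_V\tau}/\Gamma_V.\label{decay}
\end{equation}
Gaps proportional to an applied field are known for Lee-Yang qubit Hamiltonians \cite{RT,BGLW}. What matters here is the extra factor $1/m$ in the rate, which lets it survive as $\lambda\to0$.

Let $R$ be the inverse of $K-E$ on the orthogonal complement of $\Omega$, and let $\delta N=N_A-\av{N_A}$. Then $\partial_\mu^2p_V=2\av{\delta N\,R\,\delta N}/V$. The continuity equation gives $\delta N\,\Omega=-i\lambda R\sum_xP_x\Omega$. Since $2R^3=\int_0^\infty\tau^2e^{-\tau(K-E)}d\tau$ on that complement, the compressibility obeys
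\begin{equation}
\partial_\mu^2p_V=2\lambda^2\int_0^\infty\tau T(\tau)\,d\tau\le\frac{2\lambda^2}{\Gamma_V^3}=\frac{2m^3}\lambda.\label{comp}
\end{equation}
Convexity of $p_V$ implies $(2\partial_\mu m)^2\le2\partial_\lambda m\;\partial_\mu^2p_V\le4\lambda^2/\Gamma_V^4$, that is,
\begin{equation}
|\partial_\mu\Gamma_V|\le1.\label{lip}
\end{equation}

Now let $V\to\infty$. Because $m$ is nondecreasing in $\lambda$ and $m/\lambda$ is nonincreasing, $\partial_\lambda p$ has no jumps for $\lambda>0$, and $m\to\frac12\partial_\lambda p$. The limit is positive. Otherwise it would vanish for all larger fields, whereas a coherent trial state shows that $p$ is unbounded in $\lambda$. So $\Gamma_V$ has a limit $\Gamma(\mu,\lambda)\in(0,\infty)$. Its limit $\Gamma_0$ as $\lambda\downarrow0$ is the inverse susceptibility. Integrating $\partial_\lambda p=2\lambda/\Gamma$, we get
\begin{equation}
\frac{\lambda^2}\Gamma\le p(\mu,\lambda)-p(\mu,0)\le\min\Big\{\frac{2\lambda^2}\Gamma,\frac{\lambda^2}{\Gamma_0}\Big\}.\label{gain}
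\end{equation}
Equations (\ref{comp}) and (\ref{lip}) give, for $0\le r<\Gamma$,
\begin{equation}
W(r,\lambda)\le\frac{2\lambda^2r^2}{(\Gamma-r)^3}.\label{W}
\end{equation}
If $r<\Gamma_0$, letting $\lambda\to0$ shows $W(r,0)=0$. Thus $\Gamma_0\le\gamma$: a finite susceptibility forces a density plateau.

The other direction is variational, as in Ref.~\cite{TW}. Suppose $\gamma>0$. Displace $\Omega$ by $a_x\to a_x+\eta$ with $\eta$ real, and let $h(\eta)=\av{K_0}/V+p_V(\mu,0)$ in the displaced state. The density of that state is $\rho_V+2\eta m+\eta^2$, where $\rho_V=\partial_\mu p_V(\mu,\lambda)$. Expanding $K_0$ and using $\av{a_x^2}\le m^2$, we have
\[
h(\eta)+h(-\eta)\le2h(0)+2C\eta^2+U\eta^4,
\]
with $C=U(2\rho_V+m^2)-\mu-2d\kappa$. Using the two displaced states as trial states at zero field and chemical potentials $\mu\pm\gamma$, we also have
\[
h(\eta)+h(-\eta)\ge4\gamma\eta m-o(1)
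\]
as $V\to\infty$, since $W(\gamma,0)=0$. By Eq.~(\ref{gain}),
\[
h(0)=2\lambda m-p_V(\mu,\lambda)+p_V(\mu,0)\le\lambda m+o(1).
\]
The choice $\eta=\lambda/\gamma$ gives $m/\lambda\le C/\gamma^2+U\lambda^2/(2\gamma^4)+o(1)$. Convexity implies
\begin{equation}
\limsup_{\lambda\to0}\,\limsup_{V\to\infty}\rho_V\le\rho,\label{dens}
\end{equation}
and $m^2\le\rho_V$. So $C$ stays bounded and $m\to0$ with $\lambda$. We have proved that $\Gamma_0=0$ when $\gamma=0$, while for $\gamma>0$
\begin{equation}
\frac1\gamma\le\frac1{\Gamma_0}\le\frac{2U\rho-\mu-2d\kappa}{\gamma^2}.\label{sharp}
\end{equation}
\emph{The susceptibility is finite exactly in the Mott lobes.} In the vacuum lobe $\gamma=-\mu-2d\kappa$, and both bounds are equalities.

We next bound the rate at which $\Gamma$ approaches $\Gamma_0$. Return to finite $V$, let $|x|$ be the maximum-norm distance from the origin on the torus, and put $t_r=\sum_{|x|>r}\chi_{0x}$. For an integer $r\ge0$, sum Eq.~(\ref{ward}) with $z=0$ over $|x|>r$ and integrate over $\tau$. Only currents between the shells $r$ and $r+1$ remain. Each site has $2d$ bonds, so the second line of Eq.~(\ref{key}) gives
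\[
\Gamma_Vt_r\le2d\kappa(t_{r-1}-t_{r+1}).
\]
Summing over $r$ and using $t_0\le t_{-1}=1/\Gamma_V$, we find $\sum_x|x|\chi_{0x}\le4d\kappa/\Gamma_V^2$.

Now $\Gamma_VG_{0x}(\tau)\,d\tau$ is a probability measure on pairs $(x,\tau)$. Under it the mean of $|x|$ is at most $4d\kappa/\Gamma_V$, and by Eq.~(\ref{decay}) the mean of $\tau$ is at most $1/\Gamma_V$. For $\ell\ge1$, Markov's inequality leaves weight at most $2/\ell$ outside the box $|x|\le4d\kappa\ell/\Gamma_V$, $\tau\le\ell/\Gamma_V$. By Eq.~(\ref{FG}) we may use $G-F\le4m^2$ inside the box and $G-F\le2G$ outside it. This gives
\begin{align*}
\lambda\partial_\lambda\ln\Gamma_V&=\Gamma_V\sum_x\int_0^\infty(G_{0x}-F_{0x})\,d\tau\\
&\le4q\ell^{d+1}+4/\ell,
\end{align*}
where $q=m^2(1+8d\kappa/\Gamma_V)^d$. If $q\le1$, the choice $\ell=q^{-1/(d+2)}$ gives the bound $8q^{1/(d+2)}$. The same bound holds if $q>1$, because the left side never exceeds $2$. With
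\[
\theta=\frac2{d+2}
\]
it reads $\lambda\partial_\lambda\Gamma_V\le8\lambda^\theta(\Gamma_V+8d\kappa)^{1-\theta}$. Hence $(\Gamma_V+8d\kappa)^\theta-8\lambda^\theta$ is nonincreasing in $\lambda$. This property survives $V\to\infty$, and $\Gamma_0\le\gamma$ then yields, for all $\mu$ and all $\lambda>0$,
\begin{equation}
[\Gamma(\mu,\lambda)+8d\kappa]^\theta\le(\gamma+8d\kappa)^\theta+8\lambda^\theta.\label{rate}
\end{equation}

A dimension-independent rate holds where the compressibility is nonzero. Suppose $W(r,0)\ge cr^2$ for small $r$, with $c>0$. Then $\gamma=0$, so $\Gamma\to0$ with $\lambda$. Since $p(\mu\pm r,0)\le p(\mu\pm r,\lambda)$, Eqs.~(\ref{gain}) and (\ref{W}) give
\[
W(\Gamma/2,0)\le W(\Gamma/2,\lambda)+4\lambda^2/\Gamma\le8\lambda^2/\Gamma .
\]
For small $\lambda$ we conclude that
\begin{equation}
\Gamma^3\le32\lambda^2/c.\label{third}
\end{equation}

\emph{Measurement of the Mott lobes.} It remains to transfer these results to the number-conserving junction. Convexity of $f_V$ and Eq.~(\ref{amp}) give
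\begin{equation}
f_V(g)-f_V(0)\le\J_V(g)\le f_V(2g)-f_V(g).\label{chord}
\end{equation}
For large $V$ we have $f_V(0)=p_V(\mu,0)$, since the ground states of $K_0$ have density at most $\rho+o(1)<\bar n$. Below, $\J(g)$ denotes any limit point of $\J_V(g)$ as $V\to\infty$. Terms written $o(1)$ or $o(g)$ refer to the subsequent limit $g\to0$.

For a lower bound, take $\Omega$ on A and a uniform coherent state of amplitude $\beta$ on B, with $\beta^2=M/V-\rho_V$. The mean boson number is $M$. By Eq.~(\ref{convex}) and Jensen's inequality, the mean of $H-\mu(N_A+N_B)$ in this state is at least $E_M$. That mean equals $\av{K_0}-2g\beta mV$. Hence $f_V(g)\ge p_V(\mu,\lambda)$ whenever $\lambda\le g\beta$. With Eqs.~(\ref{gain}) and (\ref{chord}) this gives
\begin{equation}
\J(g)\ge p(\mu,\lambda)-p(\mu,0)\ge\frac{\lambda^2}{\Gamma(\mu,\lambda)},\quad\lambda=g\sqrt\nu,\label{lower}
\end{equation}
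provided $0<\nu<\bar n-\limsup_V\rho_V$. By Eq.~(\ref{dens}), any $\nu<\psi_b^2$ qualifies once $g$ is small.

For an upper bound we use coherent-state symbols, as in Ref.~\cite{LSY}. Fix $\epsilon>0$, let $S$ be the set of modes with $\varepsilon_k\le\epsilon$, and put $s=|S|/V$. For $k\notin S$, completing the square gives
\[
\varepsilon_kb_k^\dag b_k-g(a_k^\dag b_k+{\rm h.c.})\ge-g^2a_k^\dag a_k/\epsilon .
\]
For $k\in S$ we drop $\varepsilon_kb_k^\dag b_k\ge0$. We insert $\zeta_x=gV^{-1/2}\sum_{k\in S}z_ke^{ikx}$ in Eq.~(\ref{tangent}) and integrate against $\prod_{k\in S}|z_k\rangle\langle z_k|\,d^2z_k/\pi$. This replaces $z_k$ by $b_k$ and $|z_k|^2$ by $b_k^\dag b_k+1$. Take the expectation in $\Psi_M$, write $\rho_b=\av{N_B}/V$, and choose $\lambda^2=g^2(\rho_b+s)$. The term containing $1/\Gamma_V$ is then nonnegative and can be dropped, leaving
\begin{equation}
f_V(g)\le p_V(\mu,g\sqrt{\rho_b+s})+g^2\bar n/\epsilon.\label{upper}
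\end{equation}

Let $\epsilon\to\infty$ and use $\rho_b\le\bar n$. Equations (\ref{gain}) and (\ref{chord}) give $\J\le4(\bar n+1)g^2/\Gamma_0$. Together with Eqs.~(\ref{sharp}) and (\ref{lower}), this shows that \emph{inside a Mott lobe}
\begin{equation}
\frac{\psi_b^2-o(1)}\gamma\le\frac{\J(g)}{g^2}\le\frac{4(\bar n+1)(2U\rho-\mu-2d\kappa)}{\gamma^2}.\label{inside}
\end{equation}
Setting $\gamma=0$ in Eq.~(\ref{rate}) and using Eq.~(\ref{lower}) shows that \emph{at every other point}
\begin{equation}
\J(g)\ge[1-o(1)]\,\frac{(g\psi_b)^{(2d+2)/(d+2)}}{4(d+2)\,(8d\kappa)^{d/(d+2)}}.\label{outside}
\end{equation}
The exponent is $4/3$, $3/2$ and $8/5$ for $d=1,2,3$. Where $W(r,0)\ge cr^2$ for small $r$, Eq.~(\ref{third}) gives in every dimension
\begin{equation}
\J(g)\ge[1-o(1)]\,(c/32)^{1/3}(g\psi_b)^{4/3}.\label{fourthirds}
\end{equation}

To find the term linear in $g$, assume that $\rho$ is continuous at $\mu$. This excludes at most countably many values. In $\Psi_M$ we have $\av{K_0}/V\le-f_V(0)+g\bar n$. Also $K_0\ge-Vp_V(\mu-r,0)-rN_A$ for $r>0$. Therefore
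\[
\av{N_A}/V\ge[f_V(0)-p_V(\mu-r,0)-g\bar n]/r .
\]
Taking $V\to\infty$, $g\to0$ and $r\to0$ in turn gives $\rho_b\le\psi_b^2+o(1)$. Now $p(\mu,\lambda)-p(\mu,0)=2\lambda\psi_a+o(\lambda)$, and the limiting value of $s$ tends to zero with $\epsilon$. The trial state and Eq.~(\ref{upper}) thus show that every limit point of $f_V(g)-f_V(0)$ is $2g\psi_a\psi_b+o(g)$. By Eq.~(\ref{chord}),
\begin{equation}
\J(g)=2g\psi_a\psi_b+o(g).\label{product}
\end{equation}
This is the formula of Ref.~\cite{Huo}, per contact site, with the exact order parameter of the interacting lattice.

The limit $g\to0$ is not needed to recognize a Mott insulator. The vacuum trial state gives $\av K\le0$, and so
\[
\tfrac U2\rho_V(\rho_V-1)\le(\mu+2d\kappa)\rho_V+2\lambda\sqrt{\rho_V}.
\]
Using $\sqrt{\rho_V}\le\rho_V$ when $\rho_V\ge1$, we see that Eq.~(\ref{lower}) holds under the explicit condition
\begin{equation}
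0<\nu<\bar n-1-\tfrac2U\max\{0,\mu+2d\kappa+2g\sqrt\nu\}.\label{nu}
\end{equation}
Combining it with Eq.~(\ref{rate}), we obtain
\begin{equation}
(\gamma+8d\kappa)^\theta\ge\Big(\frac{\nu g^2}{\J(g)}+8d\kappa\Big)^\theta-8(g\sqrt\nu)^\theta.\label{certificate}
\end{equation}

The scheme of Ref.~\cite{Huo} can now be modified as follows. (a) Choose $\kappa$, $U$, $\mu$ and $g$, and a filling $\bar n$ large enough for Eq.~(\ref{nu}). (b) Prepare the ground state and switch on a bias $\Delta$. (c) Read off $\J$ from the initial slope (\ref{slope}), or from the oscillation (\ref{ac}) with $\Delta$ large enough to make the error small compared with $\J$. (d) If the right side of Eq.~(\ref{certificate}) exceeds $(8d\kappa)^\theta$, the point lies in a lobe, and the inequality bounds its distance from the boundary. (e) Otherwise reduce $g$ and repeat. In the thermodynamic limit this test never accepts a point outside the lobes. By Eq.~(\ref{inside}), it accepts each point inside them once $g$ is small enough.

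\emph{Discussion.} The Mott lobes are the set on which $\J/g^2$ stays bounded as $g\to0$. Elsewhere this ratio diverges at least as a fixed power of $1/g$. The term linear in $g$ measures the order parameter, but the test for the lobes does not rely on it, and so applies equally in one dimension. For the Bose-Hubbard model itself, Eq.~(\ref{sharp}) justifies the susceptibility criterion. It also rules out any compressible phase with a finite one-boson susceptibility.

The results concern zero temperature. We have not shown that $\psi_a>0$ outside the lobes for $d\ge2$, that all plateaus have integer density, or that the exponent in Eq.~(\ref{outside}) is optimal. A contact along one side of A, as in Ref.~\cite{Huo}, is not covered. Any contact occupying a fixed fraction $\alpha>0$ of the sites is covered, with $\J$ defined by Eq.~(\ref{slope}). In that case Eq.~(\ref{upper}) with $\epsilon=\infty$ is unchanged, and the trial state requires $\lambda\le\alpha g\beta$. Equations (\ref{inside})--(\ref{fourthirds}) then hold with $\alpha\psi_b$ in place of $\psi_b$.

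The geometry (\ref{H}) is that of a ladder or bilayer with one interacting and one free layer. Superconducting circuit lattices, in which site-resolved currents have been measured \cite{Du}, are a natural setting for it.

\end{document}
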